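\documentclass[a4paper,11pt]{amsart}
\usepackage[a4paper,twoside,centering]{geometry}
\usepackage{amsfonts}

\title{Hochschild cohomology of gentle algebras via blossoming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\HH}{HH}

\newcommand{\eps}{\varepsilon}
\newcommand{\gL}{\Lambda}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\hQ}{\widehat{Q}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\newtheorem*{notat*}{Notations}

\begin{document}

\begin{abstract}
We give a short proof of Ladkani's formula expressing the dimensions of
the Hochschild cohomology groups of a gentle algebra through its
Avella-Alaminos--Geiss invariant.
\end{abstract}

\maketitle

Gentle algebras form a class of finite-dimensional algebras whose
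derived invariants can often be read off a quiver with relations. A
basic example is the function $\phi_{\gL} : \bN^2 \to \bN$ of
Avella-Alaminos and Geiss~\cite{AG}, obtained by following in turn the
maximal paths which avoid the relations of $\gL$ and those which are
made of relations. Ladkani~\cite{Ladkani} found a formula for the
dimensions of the Hochschild cohomology groups $\HH^n(\gL)$ in terms of
this function. His note derives it from Bardzell's
resolution~\cite{Bardzell}, but does not include the computation.

A detailed proof was given by Redondo and Rom\'an~\cite{RR}, in the
wider setting of quadratic string algebras. They sort the basis of
Bardzell's cochain complex into many families, with separate ones for
low degrees and for cochains with values in the vertices, and find the
kernel and the image of the differential on each. Chaparro, Schroll,
Solotar and Su\'arez-\'Alvarez~\cite{CSSS} obtain a basis of the
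cohomology by analyzing irreducible cocycles, first in degrees $0$ and
$1$ and then in higher degrees. The graded case is treated
in~\cite{BSSWW,Opper}. These papers also study the cup product and the
Gerstenhaber bracket, which we do not consider.

In this note we replace the analysis of cocycles and coboundaries by
one direct sum decomposition, valid in all degrees. We view the basis
of the complex inside the blossoming quiver, where new arrows have been
attached so that all the original vertices look alike. Apart from one
explicit family, which spans cochain complexes of graphs, each basis
element is then a corner of a unique square. The corners of a square
which avoid the new arrows span a direct summand. This summand is exact
unless only one corner is left, and the squares for which this happens
are, by definition, those counted by the numbers $\phi_{\gL}(1,m)$.

The blossoming quiver comes from~\cite{BDMTY,PPP}, and its use in
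describing $\phi_{\gL}$ is due to Asashiba, see~\cite[\S2]{Nakaoka}.
The cancellations inside the squares appear case by case
in~\cite[\S3.2]{RR}, which is the closest earlier work, and so does the
rotation of cycles of relations used below. What we add is the
observation (Lemma~\ref{l:square}) that after blossoming every square
is complete, even in the presence of trivial paths. This removes both
the division into cases and the matching of cohomology classes with
threads.

To state the formula, fix an arbitrary field $K$. For $n \geq 1$, let
$\eps_n = 1$ if $(-1)^n = 1$ in $K$ and $\eps_n = 0$ if not.
Following~\cite{Ladkani}, put
\[
h_{\gL}(z) = -1 + \sum_{n \geq 0} \dim_K \HH^n(\gL) \, z^n ,
\qquad
g_n(z) = \frac{z^n(1+z)(\eps_n+z^n)}{1-z^{2n}} .
\]

\begin{notat*}
Let $Q$ be a finite connected quiver with vertex set $Q_0$ and arrow
set $Q_1$, and let $\chi(Q) = |Q_0| - |Q_1|$. Paths are composed from
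left to right. A finite-dimensional algebra $\gL = KQ/I$ is
\emph{gentle} if $I$ is generated by a set of paths of length two, the
\emph{relations}; at most two arrows enter and at most two leave each
vertex; and among the paths of length two with a given first arrow, or
with a given last arrow, at most one is a relation and at most one is
not.
\end{notat*}

\begin{theorem}[Ladkani] \label{t:main}
For every gentle algebra $\gL = KQ/I$,
\[
h_{\gL}(z) = \bigl(1-\chi(Q)\bigr) z
+ \sum_{m \geq 0} \phi_{\gL}(1,m) z^m
+ \sum_{m > 0} \phi_{\gL}(0,m) g_m(z) .
\]
\end{theorem}

Before the proof we recall the definition of $\phi_{\gL}$ and the
complex which computes $\HH^*(\gL)$.

The \emph{blossoming} $\hQ$ is obtained by attaching new arrows to $Q$,
each with its own new vertex at the other end, until exactly two arrows
enter and exactly two leave every vertex of $Q$. Since $\gL$ is gentle,
we can add relations involving the new arrows so that the following
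holds for the paths $ab$ of length two through any given vertex of $Q$.
\begin{equation} \label{e:switch}
\parbox{0.85\textwidth}{\emph{Replacing $a$ by the other incoming
arrow, or $b$ by the other outgoing arrow, turns a relation into a
non-relation and vice versa.}}
\end{equation}

A path in $\hQ$ is \emph{forbidden} if all its subpaths of length two
are relations, and \emph{permitted} if none is. Trivial paths and
arrows are of both kinds. By~\eqref{e:switch}, at an endpoint lying in
$Q$, a non-trivial forbidden path is prolonged to a forbidden path by
exactly one arrow, and likewise for permitted paths. Hence each new
source $s$ is joined to a new sink by a unique forbidden path $f_s$,
and to a new sink by a unique permitted path $p_s$. This gives two
bijections from the new sources to the new sinks. Let $\pi$ be the
permutation of the new sources such that $p_s$ and $f_{\pi(s)}$ end at
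the same sink.

For $n \geq 1$, the number $\phi_{\gL}(n,m)$ counts the orbits of $\pi$
of size $n$ whose paths $f_s$ contain altogether $m$ arrows of $Q$. In
particular,
\begin{equation} \label{e:phi}
\phi_{\gL}(1,m) = \bigl| \{ s \,:\, \text{$f_s$ has length $m+2$ and
ends at the same sink as $p_s$} \} \bigr| .
\end{equation}
The number $\phi_{\gL}(0,m)$ counts the \emph{forbidden cycles} of
length $m$, that is, the sequences $a_1, \dots, a_m$ of distinct
arrows, up to rotation, for which $a_1a_2, \dots, a_{m-1}a_m, a_ma_1$
are relations. They all lie in $Q$.

\begin{remark*}
This restates the algorithm of~\cite[\S3]{AG}, see~\cite[\S2]{Nakaoka}.
The threads followed by that algorithm, including the trivial ones, are
the paths $p_s$ and $f_s$ without their first and last arrows, and its
sign condition says that consecutive threads are prolonged by the same
new arrow.
\end{remark*}

Let $E = KQ_0$ and let $F_n$ be the set of forbidden paths of length
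$n$ in $Q$. The only result we rely on is Bardzell's
resolution~\cite{Bardzell} (see also~\cite{Skoldberg}) of a quadratic
monomial algebra: the bimodules $\gL \otimes_E KF_n \otimes_E \gL$,
with the differentials
\[
1 \otimes a_1 \cdots a_n \otimes 1 \longmapsto
a_1 \otimes a_2 \cdots a_n \otimes 1
+ (-1)^n \, 1 \otimes a_1 \cdots a_{n-1} \otimes a_n ,
\]
form a projective resolution of the bimodule $\gL$.

\begin{notat*}
A \emph{pair} $x = (f,p)$ consists of a forbidden path $f$ and a
permitted path $p$ in $\hQ$ with the same source and the same target.
Its \emph{degree} is the length of $f$, and it \emph{lies in $Q$} if
both paths do. For arrows $a, b$ of $\hQ$ we write $ax = (af,ap)$ and
$xb = (fb,pb)$; these need not be pairs.
\end{notat*}

Identify a pair $(f,p)$ of degree $n$ in $Q$ with the bimodule map
sending $1 \otimes f \otimes 1$ to $p \in \gL$ and the other generators
to zero. Then $\HH^*(\gL)$ is the cohomology of the complex $C$ whose
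basis is the set of pairs in $Q$, with differential
\begin{equation} \label{e:d}
dx = \sum_a ax - (-1)^n \sum_b xb \qquad (\text{$x$ of degree $n$}),
\end{equation}
where only the terms that are pairs in $Q$ are kept.

We now decompose $C$. A path of length two is never both forbidden and
permitted, so the following holds for every pair $x$.
\begin{equation} \label{e:once}
\parbox{0.85\textwidth}{\emph{If the paths of $x$ have a common first
arrow, then no $ax$ is a pair. If they have a common last arrow, then
no $xb$ is a pair.}}
\end{equation}

Call a pair \emph{reduced} if its paths have neither a common first
arrow nor a common last arrow; this is automatic when one of them is
trivial. Given a pair $y$, delete the common first arrow, if any, and
from what is left delete the common last arrow, if any.
By~\eqref{e:once} the result is a reduced pair $x$, the \emph{core} of
$y$, and $y$ has one of the forms $x$, $ax$, $xb$, $axb$.

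Call a pair $(f,p)$ \emph{periodic} if $p$ is trivial and $ff$ is
forbidden. Periodic pairs are reduced. Those of degree $0$ correspond
to the vertices. In those of degree $n>0$, the path $f$ winds $n/m$
times around a forbidden cycle of some length $m$ dividing $n$,
starting with any one of its $m$ arrows.

\begin{lemma} \label{l:square}
Let $x$ be a reduced pair in $Q$ which is not periodic. Then $\hQ$ has
a unique arrow $a$ such that $ax$ is a pair and a unique arrow $b$ such
that $xb$ is a pair. Moreover, $axb$ is a pair.
\end{lemma}

\begin{proof}
Write $x = (f,p)$. At least one of $f$ and $p$ is non-trivial, which
gives uniqueness. Suppose that $f$ is non-trivial, with first arrow $c$
and last arrow $c'$, and choose $a$ and $b$ so that $afb$ is forbidden.
We must show that $apb$ is permitted. If $p$ is non-trivial, it neither
begins with $c$ nor ends with $c'$, so this follows
from~\eqref{e:switch}. If $p$ is trivial, then the path $c'c$ is not a
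relation, because $x$ is not periodic. As $ac$ is a relation,
$a \neq c'$. Since $c'b$ is a relation, \eqref{e:switch} shows that
$ab$ is not.

If $f$ is trivial, then $p$ is a non-trivial closed path. The path $pp$
is not permitted, for otherwise all powers of $p$ would be, and $\gL$
would be infinite-dimensional. So the same argument applies, with the
roles of relations and non-relations exchanged.
\end{proof}

\begin{lemma} \label{l:periodic}
Let $x$ be a periodic pair. Then every pair $xb$ equals $bx'$ with $x'$
periodic, every pair $ax$ equals $x''a$ with $x''$ periodic, and no
$axb$ is a pair.
\end{lemma}

\begin{proof}
Write $x = (f,p)$. The first claim is clear if $f$ is trivial.
Otherwise, as $fb$ and $ff$ are both forbidden, $f = bw$ for a path
$w$, and we take for $x'$ the periodic pair with forbidden path $wb$.
The second claim is symmetric, and the third follows from it
by~\eqref{e:once}.
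\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Sort the basis of $C$ by cores. For a reduced non-periodic pair $x$ in
$Q$, let $C_x$ be spanned by the pairs in $Q$ with core $x$. For
$n \geq 0$, let $D_n$ be spanned by the pairs in $Q$ whose core is
periodic of degree $n$. Then
\[
C = \bigoplus_x C_x \, \oplus \, \bigoplus_{n \geq 0} D_n .
\]
We show that each summand is a subcomplex and find its cohomology.

Consider first $C_x$. Let $m$ be the degree of $x$ and let $a$, $b$ be
as in Lemma~\ref{l:square}. Since $axb$ is a pair, the paths of $xb$
have no common first arrow, by~\eqref{e:once}. Hence the pairs with
core $x$ are exactly the four distinct pairs $x$, $ax$, $xb$, $axb$;
this is the square of $x$. Read those containing a new arrow as zero.
Then \eqref{e:d}, \eqref{e:once} and the uniqueness of $a$ and $b$ give
\[
dx = ax - (-1)^m xb, \qquad d(ax) = (-1)^m axb, \qquad
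d(xb) = axb, \qquad d(axb) = 0 .
\]
Thus $C_x$ is a subcomplex. It is a short exact sequence
$K \to K^2 \to K$ if neither $a$ nor $b$ is new, an isomorphism
$K \to K$ if just one of them is new, and a single copy of $K$ in
degree $m$ if both are new.

In the last case $axb = (f_s,p_s)$, where $s$ is the source of $a$.
Conversely, if $f_s$ and $p_s$ end at the same sink, then
$(f_s,p_s) = axb$ with $a$, $b$ new and $x$ in $Q$, and $x$ is reduced
by~\eqref{e:once} and non-periodic by Lemma~\ref{l:periodic}. So
by~\eqref{e:phi} the complexes $C_x$ together contribute
$\sum_{m \geq 0} \phi_{\gL}(1,m) z^m$ to $1 + h_{\gL}(z)$.

Consider next $D_n$. By Lemma~\ref{l:periodic}, its basis consists of
the periodic pairs of degree $n$ in $Q$ and of the pairs $xb = bx'$ in
$Q$ with $x$, $x'$ periodic of degree $n$. The differential vanishes on
the latter by~\eqref{e:once}, and $D_n$ is a subcomplex concentrated in
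degrees $n$ and $n+1$. Regard the periodic pairs as the vertices of a
quiver $G_n$, and $xb = bx'$ as an arrow from $x$ to $x'$.
By~\eqref{e:d}, an element $\sum_x u_x x$ of degree $n$ is a cocycle if
and only if
\[
u_{x'} = (-1)^n u_x \quad \text{for every arrow $x \to x'$ of $G_n$.}
\]

We have $G_0 = Q$, which is connected. So $H^0(D_0)$ has dimension $1$,
and therefore $H^1(D_0)$ has dimension $1 - \chi(Q)$. This contributes
$1 + \bigl(1-\chi(Q)\bigr) z$.

For $n>0$, the quiver $G_n$ is a disjoint union of oriented cycles, one
of length $m$ for each forbidden cycle of length $m$ dividing $n$. On
such a component the kernel of $d$ has dimension $1$ if
$(-1)^{nm} = 1$ in $K$, and is zero otherwise. As $m$ divides $n$, the
integers $nm$ and $n$ have the same parity, so this dimension is
$\eps_n$. The cokernel has the same dimension, since there are as many
arrows as vertices. Summing over $n = km$, each forbidden cycle of
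length $m$ contributes
\[
(1+z) \sum_{k \geq 1} \eps_{km} z^{km}
= (1+z) \, \frac{\eps_m z^m + z^{2m}}{1-z^{2m}} = g_m(z) .
\]
Adding the three contributions gives the formula.
\end{proof}

The conclusion drawn in~\cite{Ladkani} follows at once.

\begin{cor}
The dimensions of the groups $\HH^n(\gL)$ are determined by
$\phi_{\gL}$ and by whether $\ch K = 2$.
\end{cor}

\begin{proof}
There are $2|Q_0| - |Q_1|$ new sources, and the paths $f_s$ and the
forbidden cycles together contain each arrow of $Q$ exactly once. Hence
$\sum_{n,m} (n-m) \phi_{\gL}(n,m) = 2\chi(Q)$, and
Theorem~\ref{t:main} applies.
\end{proof}

\begin{remark*}
Loops and parallel arrows need no special treatment. For
$\gL = K[c]/(c^2)$, the only reduced non-periodic pair in $Q$ is
$(e,c)$, where $e$ is the trivial path. Both arrows of its square are
new, and $h_{\gL}(z) = 1 + z + g_1(z)$. For the Kronecker quiver with
arrows $c$ and $c'$, the reduced non-periodic pairs are $(c,c')$ and
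$(c',c)$. Again the arrows of their squares are new, and
$h_{\gL}(z) = 3z$.
\end{remark*}

\end{document}
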